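\documentclass[letterpaper, aps, onecolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\mathrm{div}}

\begin{document}

\title{The most probable path in inhomogeneous environments\\
An Onsager-Machlup theory for general tubes and all continuous paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Onsager-Machlup Lagrangian rigorously from the Fokker-Planck equation, in any dimension and for a local variance that depends on position and time. The reference path may be any continuous path, and the tube around it may have any Lipschitz cross-section. The tube enters only through a static Dirichlet eigenvalue and through end-point factors. For symmetric convex tubes with a common leading exit rate, which include the Riemannian ones, we prove that the most probable tubes among all continuous paths converge to minimizers of the action, and we find their probability with the exact constant. The friction terms of the equation of motion are the same for all these tubes and determine the local variance, while the potential can be changed at will by changing the tube. For application, we show that the free fall through a barometric medium is exactly the most probable path of a diffusion. Last, we identify the irreversibility of a path with the entropy it produces, for every shape of the tube.
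\end{abstract}
\maketitle

\section{Introduction}
The Onsager-Machlup theory \cite{Onsager} assigns a Lagrangian to the Langevin equation
\begin{equation}
dX(t)\,=\,a(t,X)\,dt\,+\,b(t,X)\,dW(t)\quad,\nonumber
\end{equation}
and calls a minimizer of its action the most probable path. The weak point of the theory is that this name promises more than has been proved. A single path has probability zero, so one has to compare thin tubes around paths. If the environmental function $b$ depends on position, there is no obvious choice of the tube. In more than one dimension it is not even clear that the most probable thin tube lies near a minimizer.

Jurisch \cite{Jurisch} read a Lagrangian off the one-dimensional Fokker-Planck operator. He observed that its equation of motion contains Stokes friction and Newtonian friction, and that $b$ is a Helmholtz factor \cite{Helmholtz} which can be calculated from the friction law. His derivation uses a formal path integral with a particular operator ordering. It does not name an event whose probability the action measures, and its potential differs from that of the covariant treatments, see e.g. Graham \cite{Graham} and Cugliandolo et al. \cite{Cugliandolo}.

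The approach by tubes goes back to Stratonovich \cite{Stratonovich}, and to D\"urr and Bach \cite{Durr}. Takahashi and Watanabe \cite{Takahashi} and Fujita and Kotani \cite{Fujita} found the probability of a thin Riemannian tube around a smooth path, see also Capitaine \cite{Capitaine}. Zeitouni \cite{Zeitouni} relaxed the requirement of two derivatives, and for additive noise Shepp and Zeitouni \cite{Shepp} reached all paths of finite energy. Coulibaly-Pasquier \cite{Coulibaly} included a time-dependent variance. Recently Huang, Zhang and Zimmer \cite{Huang} treated degenerate multiplicative noise along a fixed smooth path, and showed that two natural tubes can rank paths differently. Kappler and Adhikari \cite{Kappler} studied Euclidean tubes around twice differentiable paths by formal perturbation theory. They express the exit rate by the spectrum of the Fokker-Planck operator and evaluate it explicitly in one dimension.

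These asymptotic formulas fix the path first and shrink the tube afterwards. To find the most probable tube one must maximize first, and then the path may become rougher as the tube shrinks. A path that is asymptotically optimal in this order of limits is called a strong mode, see Dashti et al. \cite{Dashti}. In general a path can beat every fixed competitor without being a strong mode \cite{Lie}. The most general positive result we know is due to Lambley \cite{Lambley}, and concerns measures with a continuous density relative to a Gaussian measure. It covers additive noise with a gradient drift. It does not cover a rotational drift, whose density contains a stochastic line integral, nor a general state-dependent variance, for which the law is singular with respect to Wiener measure.

This survey leaves two tasks, and we solve both for non-degenerate noise. Result I below gives the probability of a thin tube of general shape around an arbitrary continuous path. Result II gives the maximum of this probability over an arbitrary closed set of continuous paths, and shows that the minimizers of the action are exactly the strong modes. To our knowledge, in more than one dimension Result II and the extension of Result I to all continuous paths are new even for Riemannian tubes.

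Our tools are classical. The upper bound uses the exponential weights of Davies \cite{Davies}. The lower bound follows the logarithm of the density, as in the work of Nash \cite{Nash} and of Donsker and Varadhan \cite{Donsker}. The plan of extracting a limit from nearly optimal centres is that of \cite{Dashti, Lambley}. The point of our derivation is that the two bounds meet, and that the upper bound never differentiates the path.

We proceed in the following order. First, we derive the Lagrangian. Second, we determine the most probable tube, discuss covariance, and obtain the equation of motion. We then apply the theory to the free fall through a barometric medium, and finally to heat and entropy.

\section{Derivation of the Lagrangian}
Let $X(t)\in\mathbb{R}^{N}$, $0\le t\le T$, solve the above Langevin equation in It\^o's sense with $X(0)=x_{0}$. The strength of the noise is absorbed in $b$. We assume that $a$ and $b$ are smooth, that $\partial_{x}a$, $b$ and all derivatives of $b$ are bounded, and that the local variance $g^{ij}=(b\,b^{\top})^{ij}$ is uniformly positive definite. The letters $c,\,C$ denote positive constants which do not depend on the width $\eps$ of the tube, and $\eps$ is always small.

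The inverse $g_{ij}$ of the local variance is a time-dependent metric. We write $m_{t}$, $\Delta$, $\dv$, $\Gamma^{i}_{jk}$ and $R$ for its volume, Laplacian, divergence, Christoffel symbols and scalar curvature. Lengths of gradients are taken in this metric. With
\begin{equation}
f^{i}\,=\,a^{i}+\tfrac{1}{2}\,g^{jk}\,\Gamma^{i}_{jk}\,,\qquad \kappa\,=\,\partial_{t}\ln\sqrt{\det g}\,,\qquad V\,=\,\tfrac{1}{2}\,(\dv f+\kappa)\quad,
\label{defs}\end{equation}
the Fokker-Planck equation for a density $u$ relative to $m_{t}$ reads
\begin{equation}
\partial_{t}u\,=\,\tfrac{1}{2}\,\Delta u\,-\,\dv(f\,u)\,-\,\kappa\,u\quad.
\label{FP}\end{equation}
The Lagrangian and the action that will emerge are
\begin{equation}
\mathcal{L}_{0}\,=\,\tfrac{1}{2}\,g_{ij}\,(\dot{q}^{i}-f^{i})\,(\dot{q}^{j}-f^{j})\,+\,V\,,\qquad S_{0}[q]\,=\,\int_{0}^{T}\mathcal{L}_{0}\,dt\quad.
\label{L0}\end{equation}
We put $S_{0}[q]=\infty$ unless $q$ has finite energy, that is, unless $q$ is absolutely continuous with $\dot{q}\in L^{2}$.

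We use interior parabolic regularity and the strong maximum principle \cite{Lieberman}. We also use that, for a Lipschitz drift and a bounded, Lipschitz, uniformly positive variance, the density of $X(t)$ is at most $C\,t^{-N/2}$ \cite{Menozzi}. We call this the density bound.

\subsection{Tubes and their ground states}
A tube is specified by a shape $K$ and a chart $\Psi(t,z,\xi)$. The shape is a bounded, connected, open subset of $\mathbb{R}^{N}$ with Lipschitz boundary and $0\in K$. We require that $\Psi-z$ is smooth with bounded derivatives for $|\xi|$ below a fixed radius, that $\Psi(t,z,0)=z$, and that $A(t,z)=\partial_{\xi}\Psi(t,z,0)$ has a bounded inverse. For a continuous path $q$ we set
\begin{equation}
\Psi_{t}(y)=\Psi(t,q(t),\eps y)\,,\qquad \Omega_{t}=\Psi_{t}(K)\,,\qquad P_{\eps}[q]\,=\,\mathbb{P}\left(X(t)\in\Omega_{t}\ \text{for all}\ t\in[0,T]\right)\quad.
\label{tube}\end{equation}
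The chart $\Psi=z+\xi$ gives the tubes of an arbitrary norm. The chart $\Psi=\exp_{z}(g^{-1/2}\xi)$, with $K$ the unit ball, gives the Riemannian tubes.

Let $\lambda_{\eps}(t,z)<\lambda^{+}_{\eps}(t,z)$ be the two lowest Dirichlet eigenvalues of $-\frac{1}{2}\Delta$ in $\Psi(t,z,\eps K)$. Along a path we write $\lambda,\,\lambda^{+}$ for their values at $z=q(t)$, and $\phi_{t}$ for the positive normalized ground state in $\Omega_{t}$. In the variable $y\in K$ the metric is $\eps^{2}\gamma_{\eps}$, where
\begin{equation}
\gamma_{\eps}\,=\,(\partial_{\xi}\Psi)^{\top}\,g(t,\Psi)\,\partial_{\xi}\Psi\,\big|_{\xi=\eps y}\,,\qquad \gamma_{0}\,=\,A^{\top}g\,A\quad.
\label{gamma}\end{equation}
Hence $\eps^{2}\lambda_{\eps}$ is the lowest eigenvalue of $(K,\gamma_{\eps})$, and its normalized ground state $\varphi_{\eps}$ obeys $\phi_{t}\circ\Psi_{t}=\eps^{-N/2}\varphi_{\eps}$. For the constant metric $\gamma_{0}$ we denote the eigenvalue by $\ell(t,z)$ and the ground state by $\varphi(t,z;y)$, and we put
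\begin{equation}
M(t,z)\,=\,\int_{K}\varphi(t,z;y)\,\sqrt{\det\gamma_{0}}\;dy\quad.
\label{mass}\end{equation}

We need two facts. The first is a uniform gap,
\begin{equation}
\lambda^{+}_{\eps}-\lambda_{\eps}\,\ge\,c\,\eps^{-2}\quad.
\label{gap}\end{equation}
Indeed, $\gamma_{0}$ stays in a compact set of positive matrices, and the lowest eigenvalue is simple because $K$ is connected. By the min-max principle, passing from $\gamma_{0}$ to $\gamma_{\eps}$ changes the eigenvalues by a factor $1+O(\eps)$.

The second fact is that $\eps^{2}\lambda_{\eps}$ and $\varphi_{\eps}\in H^{1}_{0}(K)$ are smooth in the parameters $(t,z,\eps)$, also through $\eps=0$, with bounded derivatives. Smoothness follows from simplicity and the implicit function theorem. To get the bounds, let $\mathcal{E}$ and $\mathcal{M}$ be the energy form and the scalar product of $(K,\gamma_{\eps})$. Their parameter derivatives $\partial\mathcal{E},\,\partial\mathcal{M}$ are bounded by $C\mathcal{E},\,C\mathcal{M}$. The part $\zeta$ of $\partial\varphi_{\eps}$ orthogonal to $\varphi_{\eps}$ satisfies
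\begin{equation}
c\,\mathcal{E}(\zeta,\zeta)\,\le\,(\mathcal{E}-\eps^{2}\lambda_{\eps}\mathcal{M})(\zeta,\zeta)\,=\,-\,(\partial\mathcal{E}-\eps^{2}\lambda_{\eps}\,\partial\mathcal{M})(\varphi_{\eps},\zeta)\,\le\,C\,\mathcal{E}(\zeta,\zeta)^{1/2}\quad.
\label{pert}\end{equation}
The normalization bounds the parallel part, and higher derivatives are treated in the same way.

Now exhaust $K$ by smooth connected domains $\tilde{K}$ with closure in $K$. Their eigenvalues decrease to those of $K$, uniformly in $\gamma_{0}$ by Dini's theorem. Thus both facts hold, with common constants, for all $\tilde{K}$ far enough along the exhaustion.

\subsection{Upper bounds}
Let $G_{t,s}$ map an initial density at time $s$ to the density at time $t$ of those realizations which have stayed in the tube. Norms and scalar products refer to $L^{2}(\Omega_{t},m_{t})$ at the time in question. For a smooth function $\theta(t,x)$ we define
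\begin{equation}
\mathcal{H}\theta\,=\,\partial_{t}\theta\,+\,f\cdot\nabla\theta\,+\,\tfrac{1}{2}\,|\nabla\theta|^{2}\,-\,V\quad.
\label{HJ}\end{equation}

Consider first a staircase inside the tube, by which we mean a region with smooth cross-sections that are piecewise constant in time. On each step $u$ solves Eq. (\ref{FP}) with Dirichlet conditions. For $w=e^{\theta}u$ an integration by parts gives
\begin{equation}
\frac{1}{2}\,\frac{d}{dt}\,\|w\|^{2}\,=\,-\,\frac{1}{2}\,\|\nabla w\|^{2}\,+\,\int(\mathcal{H}\theta)\,w^{2}\,dm_{t}\,\le\,\Big(-\lambda+\sup_{\Omega_{t}}\mathcal{H}\theta\Big)\,\|w\|^{2}\quad,
\label{energy}\end{equation}
since a smaller domain has larger eigenvalues. Between two steps $u$ is multiplied by an indicator function, which cannot increase the norm.

For $\theta=0$ the identity in Eq. (\ref{energy}) can be polarized. For two solutions it gives $\frac{d}{dt}\langle u_{i},u_{j}\rangle=-2Q(u_{i},u_{j})$, where $Q(w,w)=\frac{1}{2}\|\nabla w\|^{2}+\int Vw^{2}\,dm_{t}$. Their Gram determinant $D$ therefore obeys $\dot{D}=-2D\,\mathrm{tr}\,Q$, with the trace taken over their span. By the min-max principle this trace is at least $\lambda+\lambda^{+}-2\sup_{\Omega_{t}}|V|$. Again the steps cannot increase $D$.

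A continuous realization that stays in the open tube keeps a positive distance from its wall. Hence there is a sequence of staircases inside the tube such that each surviving realization lies in all but finitely many of them. By dominated convergence the matrix elements of their propagators tend to those of $G_{t,s}$. We obtain, for every continuous $q$,
\begin{equation}
\left\|e^{\theta(t)}\,G_{t,s}\,e^{-\theta(s)}\right\|\,\le\,\exp\int_{s}^{t}\Big(-\lambda+\sup_{\Omega_{r}}\mathcal{H}\theta\Big)\,dr\quad,
\label{up1}\end{equation}
and, for unit vectors $\psi_{1},\psi_{2},\chi_{1},\chi_{2}$,
\begin{equation}
\left|\det\langle\chi_{i},G_{t,s}\psi_{j}\rangle\right|\,\le\,\exp\int_{s}^{t}\Big(-\lambda-\lambda^{+}+2\sup_{\Omega_{r}}|V|\Big)\,dr\quad.
\label{up2}\end{equation}

We now optimize the weight. Let the path $q_{\eps}$ depend on $\eps$ and converge uniformly to $q$, and let $s\to0$, $t\to T$ as $\eps\to0$. Choose $\theta=p(r)\cdot x$ with a smooth covector $p$. The cross-sections shrink to the points $q(r)$, so Eq. (\ref{up1}) gives $\limsup e^{\int_{s}^{t}\lambda}\|G_{t,s}\|\le e^{-J[p]}$, where
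\begin{equation}
J[p]\,=\,\big[\,p\cdot q\,\big]_{0}^{T}\,-\,\int_{0}^{T}\left(\dot{p}\cdot q+p\cdot f+\tfrac{1}{2}\,g^{ij}p_{i}p_{j}-V\right)dr\quad.
\label{J}\end{equation}
If $\sup_{p}J[p]$ is finite, then $-\int\dot{p}\cdot q\le C(1+\int|p|^{2})$ for all $p$ with compact support, and so $q$ has finite energy. In that case we integrate by parts and let $p_{i}$ approach $g_{ij}(\dot{q}^{j}-f^{j})$ in $L^{2}$. Thus $\sup_{p}J[p]=S_{0}[q]$ in all cases, and
\begin{equation}
\limsup_{\eps\to0}\;e^{\int_{s}^{t}\lambda}\,\|G_{t,s}\|\,\le\,e^{-S_{0}[q]}\quad.
\label{up3}\end{equation}

\subsection{Lower bound}
Let $q$ be a fixed path of finite energy. We use the inner tube $\Psi_{r}(\tilde{K})$, and mark its eigenvalue and ground states by a tilde. The probability measure $d\nu_{r}=\tilde{\phi}_{r}^{2}\,dm_{r}$ is the image under $\Psi_{r}$ of $\eta^{2}dy$, where $\eta=\tilde{\varphi}_{\eps}(\det\gamma_{\eps})^{1/4}$. By Eq. (\ref{pert}), $\|\dot{\eta}\|_{L^{2}(dy)}\le C(1+|\dot{q}|)$.

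For $\delta>0$ let $u(r)=G_{r,s}(\tilde{\phi}_{s}+\delta)$ be the solution in the full tube. On the closure of the inner tube it is continuous and strictly positive, and it is smooth for $r>s$. We define
\begin{equation}
h\,=\,\ln(u/\tilde{\phi})\,,\qquad \mathcal{F}(r)\,=\,\int h\,d\nu_{r}\,=\,\int_{\tilde{K}}(h\circ\Psi_{r})\,\eta^{2}\,dy\quad.
\label{F}\end{equation}
The ground state is smooth up to the wall of the inner tube and vanishes there to first order. Therefore all integrals below converge, and $h\tilde{\phi}\in H^{1}_{0}$. For $r>s$, $\mathcal{F}$ is a $C^{1}$ function of $(r,q(r))$, and the chain rule gives almost everywhere
\begin{equation}
\dot{\mathcal{F}}\,=\,\int(\partial_{r}h+v\cdot\nabla h)\,d\nu_{r}\,+\,2\int_{\tilde{K}}(h\circ\Psi_{r})\,\eta\,\dot{\eta}\,dy\quad.
\label{dF}\end{equation}
Here $v=\dot{\Psi}_{r}\circ\Psi_{r}^{-1}$. Since $\Psi(t,z,0)=z$, we have $|v-\dot{q}|\le C\eps(1+|\dot{q}|)$.

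Put $I^{2}=\int|\nabla h|^{2}d\nu_{r}$. Two integrations by parts and the normalization of $\tilde{\phi}$ yield
\begin{equation}
\int\frac{\Delta u}{2u}\,d\nu_{r}=\frac{I^{2}}{2}-\tilde{\lambda}\,,\qquad \int\frac{\dv(fu)}{u}\,d\nu_{r}=\int\left(f\cdot\nabla h+\tfrac{1}{2}\,\dv f\right)d\nu_{r}\,,\qquad \int\frac{\partial_{r}\tilde{\phi}}{\tilde{\phi}}\,d\nu_{r}=-\frac{1}{2}\int\kappa\,d\nu_{r}\quad.\nonumber
\end{equation}
With Eq. (\ref{FP}), the first integral in Eq. (\ref{dF}) is thus equal to
\begin{equation}
\tfrac{1}{2}\,I^{2}\,-\,\tilde{\lambda}\,+\,\int\big((v-f)\cdot\nabla h-V\big)\,d\nu_{r}\quad.
\label{first}\end{equation}
The second integral describes the deformation of the ground state. Because $\int\eta\dot{\eta}\,dy=0$, we may subtract from $h$ its mean value. The gap, applied to the function $h\tilde{\phi}$, gives
\begin{equation}
\tfrac{1}{2}\,I^{2}\,=\,\tfrac{1}{2}\,\|\nabla(h\tilde{\phi})\|^{2}-\tilde{\lambda}\,\|h\tilde{\phi}\|^{2}\,\ge\,c\,\eps^{-2}\,\mathrm{Var}_{\nu_{r}}(h)\quad.
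\label{poincare}\end{equation}
By the Cauchy-Schwarz inequality, the second integral is at most $C\eps(1+|\dot{q}|)\,I$ in modulus. We replace $f,\,g,\,V$ by their values at $q(r)$, which costs $O(\eps)$, and minimize over $I$:
\begin{equation}
\dot{\mathcal{F}}\,\ge\,\tfrac{1}{2}I^{2}-\big(|\dot{q}-f|_{g}+C\eps(1+|\dot{q}|)\big)I-\tilde{\lambda}-V-C\eps\,\ge\,-\,\tilde{\lambda}-\mathcal{L}_{0}-C\eps\,(1+|\dot{q}|^{2})\quad.
\label{dF2}\end{equation}

Initially $\mathcal{F}(s)\ge0$, and Jensen's inequality gives $\mathcal{F}(t)\le\ln\langle\tilde{\phi}_{t},u(t)\rangle$. We integrate Eq. (\ref{dF2}), let $\delta\to0$, and then let $\tilde{K}$ exhaust $K$. In the last limit $\tilde{\lambda}$ decreases to $\lambda$, and the gap implies $\tilde{\phi}\to\phi$ in $L^{2}$. The outcome is
\begin{equation}
\langle\phi_{t},G_{t,s}\phi_{s}\rangle\,\ge\,\exp\left[-\int_{s}^{t}\left(\lambda+\mathcal{L}_{0}+C\eps\,(1+|\dot{q}|^{2})\right)dr\right]\quad.
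\label{low}\end{equation}

\subsection{The probability of a tube}
The two bounds now combine to our first result.

\emph{Result I: For every shape and chart as above, and for every continuous path with $q(0)=x_{0}$,}
\begin{equation}
\pi_{\eps}[q]\,:=\,\exp\left[\int_{0}^{T}\lambda_{\eps}(t,q(t))\,dt\right]P_{\eps}[q]\;\longrightarrow\;\pi_{0}[q]\,:=\,\varphi(0,x_{0};0)\,M(T,q(T))\,e^{-S_{0}[q]}\qquad(\eps\to0)\quad.
\label{R1}\end{equation}
\emph{In particular, the limit is positive if and only if $q$ has finite energy.}

To prove this, put $s=\eps^{2}$ and let $\psi$ be the density at time $s$ of the realizations that have survived so far. Then $P_{\eps}[q]=\langle1,G_{T,s}\psi\rangle$. The density bound and the size of the cross-sections give
\begin{equation}
\|\psi\|\,\le\,C\,\eps^{-N/2}\,,\qquad\|1\|\,\le\,C\,\eps^{N/2}\,,\qquad \int_{0}^{s}\lambda\,dr\,\to\,\ell(0,x_{0})\quad.
\label{norms}\end{equation}
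If $S_{0}[q]=\infty$, the claim follows at once from Eq. (\ref{up3}).

Otherwise set $\hat{G}=\exp(\int_{s}^{T}\lambda+S_{0}[q])\,G_{T,s}$. By Eqs. (\ref{up3}, \ref{low}) we have $\limsup\|\hat{G}\|\le1$ and $\liminf\langle\phi_{T},\hat{G}\phi_{s}\rangle\ge1$. Expanding the squares shows that $\|\hat{G}\phi_{s}-\phi_{T}\|\to0$ and $\|\hat{G}^{*}\phi_{T}-\phi_{s}\|\to0$. Moreover, by Eqs. (\ref{gap}, \ref{up2}, \ref{norms}),
\begin{equation}
\langle1,\hat{G}\psi\rangle\,\langle\phi_{T},\hat{G}\phi_{s}\rangle\,-\,\langle1,\hat{G}\phi_{s}\rangle\,\langle\phi_{T},\hat{G}\psi\rangle\,=\,O(e^{-c/\eps^{2}})\quad.\nonumber
\end{equation}
Consequently,
\begin{equation}
\langle1,\hat{G}\psi\rangle\,=\,\langle1,\phi_{T}\rangle\,\langle\phi_{s},\psi\rangle\,+\,o(1)\quad.
\label{rankone}\end{equation}

For the first factor, $\eps^{-N/2}\langle1,\phi_{T}\rangle\to M(T,q(T))$. For the second factor, note that $(\eps A(0,x_{0}))^{-1}(X(\eps^{2}\sigma)-x_{0})$ converges in law to a Brownian motion $Y(\sigma)$ with covariance $\gamma_{0}(0,x_{0})^{-1}$. Finite energy gives $|q(r)-x_{0}|^{2}\le r\int_{0}^{r}|\dot{q}|^{2}=o(\eps^{2})$ for $r\le s$. Hence $\Psi_{r}^{-1}(X(r))$, at $r=\eps^{2}\sigma$, has the same limit $Y(\sigma)$.

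The event that $Y$ stays in $K$ up to $\sigma=1$ has a null boundary, because $K$ satisfies an exterior cone condition. By the density bound we may replace $\varphi_{\eps}$ by its $L^{2}$ limit $\varphi$, which is bounded and continuous in $K$. Therefore
\begin{equation}
\eps^{N/2}\langle\phi_{s},\psi\rangle\,\to\,\mathbb{E}\left[\varphi(0,x_{0};Y(1));\ Y\ \text{stays in}\ K\right]\,=\,e^{-\ell(0,x_{0})}\,\varphi(0,x_{0};0)\quad.\nonumber
\end{equation}
The exponential cancels against the last term of Eq. (\ref{norms}), and Eq. (\ref{R1}) is proved.

\section{The most probable path and its equation of motion}
By Result I, the leading term of $\ln P_{\eps}[q]$ is $-\eps^{-2}\int\ell(t,q)\,dt$. A Lagrangian can decide between two paths only if this term is the same for both. We call a tube \emph{calibrated} if $K$ is convex, $K=-K$, and $\ell$ is constant. Riemannian tubes are calibrated. Any tube with a convex symmetric shape becomes calibrated if $\xi$ is replaced by $\sqrt{\ell(t,z)}\,\xi$, which for Euclidean balls is the rescaling proposed in \cite{Kappler}.

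The reflection $y\to-y$ turns $\gamma_{\eps}$ into $\gamma_{-\eps}$. For a calibrated tube the smooth function $\eps^{2}\lambda_{\eps}$ is therefore even in $\eps$, and uniformly in $(t,z)$
\begin{equation}
\lambda_{\eps}(t,z)\,=\,\ell\,\eps^{-2}\,+\,U(t,z)\,+\,O(\eps^{2})\quad,
\label{U}\end{equation}
with a smooth bounded potential $U$. We define
\begin{equation}
\mathcal{L}\,=\,\mathcal{L}_{0}+U\,,\qquad S[q]\,=\,\int_{0}^{T}\mathcal{L}\,dt\,-\,\ln M(T,q(T))\quad,
\label{S}\end{equation}
and put $S[q]=\infty$ unless $q$ has finite energy and starts at $x_{0}$.

\emph{Result II: Let the tube be calibrated, and let $\mathcal{A}$ be a non-empty set of continuous paths which is closed under uniform convergence. Then}
\begin{equation}
\lim_{\eps\to0}\;e^{\ell\,T/\eps^{2}}\,\sup_{q\in\mathcal{A}}P_{\eps}[q]\,=\,\varphi(0,x_{0};0)\,\exp\Big[-\inf_{q\in\mathcal{A}}S[q]\Big]\quad.
\label{R2}\end{equation}
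\emph{If $\mathcal{A}$ contains a path of finite action, the following also holds. The infimum is finite and attained. A path $q^{*}\in\mathcal{A}$ satisfies $P_{\eps}[q^{*}]/\sup_{\mathcal{A}}P_{\eps}\to1$ if and only if it minimizes $S$ in $\mathcal{A}$. Any sequence $q_{\eps}\in\mathcal{A}$ with $\eps\to0$ and $P_{\eps}[q_{\eps}]/\sup_{\mathcal{A}}P_{\eps}\to1$ has a subsequence that converges uniformly to a minimizer.}

For Riemannian tubes and $\mathcal{A}$ the set of all continuous paths, this says that the minimizers are the strong modes of the law of $X$. Prescribing $q(T)$ gives the transition paths.

In the next two subsections we take any sequence $\eps\to0$ and any continuous paths $q_{\eps}$ with $\pi_{\eps}[q_{\eps}]\ge c$. We show that a subsequence converges uniformly to a path $q$ with $q(0)=x_{0}$, and that along it
\begin{equation}
\limsup\,\pi_{\eps}[q_{\eps}]\,\le\,\pi_{0}[q]\quad.
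\label{usc}\end{equation}

\subsection{Probable tubes cannot be rough}
We first confine the paths. Take $\theta=e^{c_{1}(T-t)}\sqrt{1+|x|^{2}}$. Since $|f|+|V|\le C\sqrt{1+|x|^{2}}$, both $\mathcal{H}\theta$ and $\mathcal{H}(2\theta)$ are bounded above if $c_{1}$ is large.

Let $s=\eps^{2}$ and $\psi$ be as before, and let $\Pi_{\eps}$ be the probability to survive up to time $s$. All exponential moments of $X(t)$ are bounded on $[0,T]$, by Gronwall's inequality and the boundedness of $b$. The density bound and the Cauchy-Schwarz inequality thus give $\|e^{2\theta}\psi\|^{2}\le C\eps^{-N}\Pi_{\eps}^{1/2}$.

For $t\in[s,T]$ we apply Eq. (\ref{up1}) with the weight $2\theta$ on $[s,t]$ and with the weight $\theta$ on $[t,T]$. The change of the weight at time $t$ gains the factor $\sup_{\Omega_{t}}e^{-\theta}\le Ce^{-|q_{\eps}(t)|}$. Hence
\begin{equation}
c\,\le\,\pi_{\eps}[q_{\eps}]\,\le\,C\,\Pi_{\eps}^{1/4}\,e^{-|q_{\eps}(t)|}\quad.
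\label{confine}\end{equation}
So the paths are uniformly bounded on $[s,T]$, and $\Pi_{\eps}$ stays away from zero. The random variables $\eps^{-1}\sup_{r\le s}|X(r)-x_{0}|$ are tight. The lower bound on $\Pi_{\eps}$ therefore forces $|q_{\eps}(r)-x_{0}|\le C\eps$ for $r\le s$.

Next let $s\le r<t\le T$. We apply Eq. (\ref{up1}) with the weight $p\cdot x$ on $[r,t]$, where $p$ is constant, and with the weight zero elsewhere. With Eq. (\ref{norms}) this gives
\begin{equation}
c\,\le\,C\,\exp\left[-\,p\cdot(q_{\eps}(t)-q_{\eps}(r))+C\eps|p|+C(1+|p|^{2})(t-r)\right]\quad.\nonumber
\end{equation}
We choose $p$ parallel to the increment, with $|p|=(\sqrt{t-r}+\eps)^{-1}$, and find
\begin{equation}
|q_{\eps}(t)-q_{\eps}(r)|\,\le\,C\,(\sqrt{t-r}+\eps)\quad.
\label{modulus}\end{equation}
By the bound on $[0,s]$, this holds for all $0\le r<t\le T$. The polygons that interpolate $q_{\eps}$ on a uniform grid with mesh of order $\eps^{2}$ are then equicontinuous, and lie within $C\eps$ of $q_{\eps}$. By the Arzel\`a-Ascoli theorem a subsequence converges uniformly to a path $q$, and $q(0)=x_{0}$. We may also assume that $\pi_{\eps}[q_{\eps}]$ converges in $(0,\infty]$.

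\subsection{Nothing is gained at the ends}
Eq. (\ref{modulus}) still allows the tube to move by its own width within a time $\eps^{2}$. Near $t=0$ or $t=T$ such a motion could change the probability by a constant factor. We show that it cannot increase the limit.

Fix $\tau>0$, and now put $s=\tau\eps^{2}$ and $t=T-\tau\eps^{2}$. Let $\psi$ be the surviving density at time $s$, and let $\chi(x)$ be the probability to survive from $(t,x)$ up to $T$. Then $P_{\eps}[q_{\eps}]\le\|\chi\|\,\|G_{t,s}\|\,\|\psi\|$. Let $k^{\rm i}$ and $k^{\rm f}$ be the Dirichlet heat kernels of $K$ for the constant metrics $\gamma_{0}(0,x_{0})$ and $\gamma_{0}(T,q(T))$. In this subsection, kernels and integrals refer to the volume of the respective metric. We claim that
\begin{equation}
\limsup\,\eps^{N}\|\psi\|^{2}\,\le\,k^{\rm i}_{2\tau}(0,0)\,,\qquad \limsup\,\eps^{-N}\|\chi\|^{2}\,\le\,\int_{K}\int_{K}k^{\rm f}_{2\tau}(y,y')\quad.
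\label{ends}\end{equation}

For the first inequality we use the variables $y=(\eps A(0,x_{0}))^{-1}(x-x_{0})$ and $\sigma=r/\eps^{2}$. We keep the constraint only at the times $\sigma=j\tau/n$, $j=1,\dots,n$. By Eq. (\ref{modulus}) the rescaled centres at these times are bounded, so along a further subsequence they converge to points $z_{j}$. For any $\rho>1$ the rescaled cross-sections eventually lie in $z_{j}+\rho K$, and we enlarge them to these sets.

Both changes increase $\psi$. The rescaled process tends to a Brownian motion, whose free kernel we call $k^{0}$. Hence the enlarged density, taken just before the last constraint, converges weakly. It is uniformly bounded by the density bound, and it solves the rescaled Eq. (\ref{FP}) during the last time step. By interior regularity it converges locally uniformly. With $y_{0}=0$, it follows that $\limsup\eps^{N}\|\psi\|^{2}$ is at most
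\begin{equation}
\mathcal{Z}(z)\,=\,\int_{y_{n}}\left[\int_{y_{1},\dots,y_{n-1}}\;\prod_{j=1}^{n}k^{0}_{\tau/n}(y_{j}-y_{j-1})\,\mathbf{1}_{\rho K}(y_{j}-z_{j})\right]^{2}\quad.
\label{Z}\end{equation}

Pr\'ekopa's theorem \cite{Prekopa} states that integrating a log-concave function over some of its variables gives a log-concave function of the others. Since $K$ is convex, two applications show that $\mathcal{Z}$ is log-concave. Since $K=-K$, it is also even, and so $\mathcal{Z}(z)\le\mathcal{Z}(0)$. This is the mechanism of Anderson's inequality \cite{Anderson}. Now let $\rho\to1$, and then $n\to\infty$ through powers of two. Brownian motion leaves $K$ and its closure at the same time almost surely, so the bracket at $z=0$ decreases almost everywhere to $k^{\rm i}_{\tau}(0,y_{n})$. Thus $\mathcal{Z}(0)\to k^{\rm i}_{2\tau}(0,0)$.

For the second inequality we use $y=(\eps A(T,q(T)))^{-1}(x-q_{\eps}(T))$ and the times $t+j\tau\eps^{2}/n$, $j=0,\dots,n$. The enlarged survival probability is at most one and converges pointwise. Dominated convergence gives the bound (\ref{Z}), with the additional factor $\mathbf{1}_{\rho K}(y_{0}-z_{0})$, with the inner integral over $y_{1},\dots,y_{n}$, and with the outer integral over $y_{0}$. This function of $z$ is again even and log-concave. Its value at $z=0$ tends to $\int_{K}(\int_{K}k^{\rm f}_{\tau})^{2}=\int_{K}\int_{K}k^{\rm f}_{2\tau}$, which proves Eq. (\ref{ends}).

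Together with Eq. (\ref{up3}) we have shown that
\begin{equation}
\limsup\,\pi_{\eps}[q_{\eps}]\,\le\,\left(e^{2\ell\tau}\,k^{\rm i}_{2\tau}(0,0)\right)^{1/2}\,e^{-S_{0}[q]}\,\left(e^{2\ell\tau}\int_{K}\int_{K}k^{\rm f}_{2\tau}\right)^{1/2}\quad.\nonumber
\end{equation}
For $\tau\to\infty$ the eigenfunction expansion turns the outer factors into $\varphi(0,x_{0};0)$ and $M(T,q(T))$. This proves Eq. (\ref{usc}).

\subsection{The most probable tube}
We can now finish the proof of Result II. By Eqs. (\ref{R1}, \ref{U}), $e^{\ell T/\eps^{2}}P_{\eps}[q]\to\varphi(0,x_{0};0)\,e^{-S[q]}$ for each fixed $q$. This includes the case $q(0)\neq x_{0}$, where $P_{\eps}[q]=0$ for small $\eps$. Hence the lower limit on the left of Eq. (\ref{R2}) is at least the right side.

If the upper limit is zero, we are done. Otherwise choose $q_{\eps}\in\mathcal{A}$ that realize it. Since $U$ is bounded, $\pi_{\eps}[q_{\eps}]\ge c$. A subsequence thus converges to some $q$, which lies in $\mathcal{A}$ because $\mathcal{A}$ is closed. By Eqs. (\ref{U}, \ref{usc}) the upper limit is at most $\varphi(0,x_{0};0)\,e^{-S[q]}$. This proves Eq. (\ref{R2}) and shows that $q$ is a minimizer. The same argument applies to any asymptotically optimal sequence. Dividing the limit for a fixed $q^{*}$ by Eq. (\ref{R2}) gives the remaining statement.

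\subsection{A note on covariance}
The question of the correct Lagrangian is now reduced to the static eigenvalue problem (\ref{U}). We look at three cases, and then at the operator-ordered Lagrangian.

\emph{Riemannian tubes}: Here $M$ is constant. The lowest Dirichlet eigenvalue of $-\frac{1}{2}\Delta$ in a geodesic ball of radius $\eps$ is $\ell\eps^{-2}-R/12+o(1)$, where $\ell$ belongs to the flat unit ball \cite{Karp}. Thus $U=-R/12$, and $\mathcal{L}$ is the Lagrangian of \cite{Takahashi, Fujita, Coulibaly}, now valid for all continuous paths.

\emph{Intervals}: For $N=1$ the eigenvalue is $\pi^{2}/(2d^{2})$, where $d=\int dx/b$ is the length of the cross-section. Let a prime denote $\partial_{x}$. For the calibrated interval $|x-z|<\eps\,b(t,z)$ one has $d=2\eps+\frac{1}{3}\eps^{3}(2b'^{2}-bb'')+O(\eps^{5})$, and so
\begin{equation}
U\,=\,\frac{\pi^{2}}{24}\,\left(b\,b''-2\,b'^{2}\right)\quad.
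\label{Uint}\end{equation}
With $D=b^{2}/2$ this is $\frac{\pi^{2}}{24}D''-\frac{\pi^{2}}{16}D'^{2}/D$, which confirms the perturbative Eq. (30) of \cite{Kappler}.

\emph{Arbitrary potentials}: Let $\alpha(t,z)$ be smooth and bounded with all derivatives. The chart $\Psi=\exp_{z}((1+\alpha|\xi|^{2})\,g^{-1/2}\xi)$ gives geodesic balls of radius $\eps(1+\alpha\eps^{2})$, and therefore
\begin{equation}
U\,=\,-\,\frac{R}{12}\,-\,2\,\ell\,\alpha\quad.
\label{Uany}\end{equation}
Up to end-point terms, the Lagrangians of calibrated tubes are thus exactly the functions $\mathcal{L}_{0}+U$, with $U$ smooth and bounded with all derivatives.

\emph{The operator-ordered Lagrangian}: In our notation the Lagrangian of \cite{Jurisch} is
\begin{equation}
\mathcal{L}^{*}\,=\,\frac{(\dot{q}-a+2bb')^{2}}{2\,b^{2}}\,+\,a'\,-\,b'^{2}\,-\,b\,b''\quad.\nonumber
\end{equation}
Since $f=a-bb'/2$, it differs from $\mathcal{L}_{0}$ by $\frac{3}{2}\frac{d}{dt}\ln b$ and by a function of $(t,q)$. By Eq. (\ref{Uany}), on a bounded region and for fixed end-points, $\mathcal{L}^{*}$ is the Lagrangian of a certain tube. This tube must however be tuned to the drift. For $b=1$ one finds $\mathcal{L}^{*}-\mathcal{L}_{0}=a'/2$, while the eigenvalue of a given tube does not depend on $a$.

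\subsection{Friction and the local variance}
Let $\mathcal{A}$ consist of all paths, or of all paths with a given end-point. The minimizers in Result II are then smooth and solve the Euler-Lagrange equation of $\mathcal{L}$. With $f_{i}=g_{ij}f^{j}$ it reads
\begin{equation}
\ddot{q}^{i}+\Gamma^{i}_{jk}\,\dot{q}^{j}\dot{q}^{k}+B^{i}_{j}\,\dot{q}^{j}\,=\,g^{ik}\left[\partial_{t}f_{k}+\partial_{k}\left(\tfrac{1}{2}f_{j}f^{j}+V+U\right)\right]\,,\qquad B^{i}_{j}=g^{ik}\left(\partial_{t}g_{kj}+\partial_{k}f_{j}-\partial_{j}f_{k}\right)\,.
\label{EOM}\end{equation}
The tube appears only through $U$. The Newtonian term $\Gamma$ and the Stokes term $B$, including its gyroscopic part, are the same for all calibrated tubes. By Eq. (\ref{Uany}) the remaining force can be shifted by any gradient on a bounded region, so it has no meaning until the tube is named.

The friction terms satisfy
\begin{equation}
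\partial_{k}g_{ij}\,=\,g_{il}\,\Gamma^{l}_{jk}+g_{jl}\,\Gamma^{l}_{ik}\,,\qquad \partial_{t}g_{ij}\,=\,\tfrac{1}{2}\left(g_{il}\,B^{l}_{j}+g_{jl}\,B^{l}_{i}\right)\quad.
\label{Helm}\end{equation}
These are the classical Helmholtz conditions on the multiplier $g_{ij}$. Along any curve in space-time they form a linear differential equation. Hence the friction law, together with the value of the local variance at one point, determines the local variance everywhere, and no knowledge of the tube is needed.

For $N=1$ we have $g=b^{-2}$, and the friction force is $2\,\dot{q}\,\partial_{t}\ln b+\dot{q}^{2}\,\partial_{q}\ln b$. This is the force found in \cite{Jurisch}. Result II proves that it acts on the limit of the most probable tubes, and Eq. (\ref{Helm}) carries the calculation of $b$ over to any dimension.

\section{Free fall through a barometric medium}
The first example of \cite{Jurisch} is the phenomenological law for the height $q$ of a falling body,
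\begin{equation}
\ddot{q}\,=\,-\,g_{0}\,+\,\mu_{2}\,e^{-q/\Lambda}\,\dot{q}^{2}\,,\qquad g_{0},\,\mu_{2},\,\Lambda>0\quad.
\label{fall}\end{equation}
There gravity is added to the Lagrangian by hand, and Eq. (\ref{fall}) is recovered only approximately. We show that on any interval $[q_{-},q_{+}]$ it holds exactly for a suitable diffusion.

As in \cite{Jurisch}, the friction law gives $b=\exp(-\mu_{2}\Lambda\,e^{-q/\Lambda})$, up to a constant factor. We introduce the variable $y=\int dq/b$ and the function $\Phi=g_{0}\int_{q}^{q_{+}}b^{-2}\,dq'\ge0$. Let $Z$ solve $Z_{yy}=2\,\Phi\,Z$, with $Z=1$ and $Z_{y}=0$ at the lower end. Then $Z\ge1$ on the interval. In the manner of Doob's transformation we choose the drift
\begin{equation}
a\,=\,b\,\frac{Z_{y}}{Z}\,+\,\frac{1}{2}\,b\,b'\quad,
\label{drift}\end{equation}
and we continue $a$ and $b$ outside the interval such that our assumptions hold.

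For Riemannian tubes $U=0$, since $R=0$ in one dimension, and
\begin{equation}
\mathcal{L}\,=\,\frac{1}{2}\left(\dot{y}-\frac{Z_{y}}{Z}\right)^{2}+\frac{1}{2}\left(\frac{Z_{y}}{Z}\right)_{y}\,=\,\frac{1}{2}\,\dot{y}^{2}\,+\,\Phi\,-\,\frac{d}{dt}\ln Z\quad.
\label{Lfall}\end{equation}
The equation of motion is $\ddot{y}=\Phi_{y}=-g_{0}/b$, which is Eq. (\ref{fall}). Furthermore, $\Phi_{yy}=g_{0}\,\mu_{2}\,e^{-q/\Lambda}>0$, so for fixed end-points the action is strictly convex in $y$.

Take any solution of Eq. (\ref{fall}) that starts at $x_{0}$ and stays in the interval up to time $T$. Let $\mathcal{A}$ be the set of all continuous paths in the interval with the same end-points. By convexity the solution is the only minimizer in $\mathcal{A}$. By Result II the most probable tubes converge to it, however long the fall lasts.

\section{Heat and entropy}
If the coefficients and the tube do not depend on time, Eq. (\ref{EOM}) conserves $\frac{1}{2}g_{ij}\dot{q}^{i}\dot{q}^{j}-\frac{1}{2}f_{j}f^{j}-V-U$. Any autonomous Lagrangian has such a conserved energy. The decay of this energy reported in \cite{Jurisch} for an oscillator in an inert environment therefore cannot hold for exact solutions. Dissipation has to be measured in another way, namely by comparing a path with its reverse.

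Let $q$ have finite energy and $q(0)=x_{0}$, and take any tube, calibrated or not. Let $\bar{P}_{\eps}$ be the probability of the tube around $q(T-t)$ for the process which starts at $q(T)$, with $t$ replaced by $T-t$ in $a$, $b$ and $\Psi$. The integral of $\lambda_{\eps}$ is exactly the same in both directions. The velocity and $\kappa$ change their signs. Result I thus gives
\begin{equation}
\lim_{\eps\to0}\,\ln\frac{P_{\eps}}{\bar{P}_{\eps}}\,=\,\int_{0}^{T}\left(2\,f_{j}\,\dot{q}^{j}-\kappa\right)dt\,+\,\left[\ln\frac{M(t,q(t))}{\varphi(t,q(t);0)}\right]_{0}^{T}\quad.\nonumber
\end{equation}
We insert $\kappa=(\frac{d}{dt}-\dot{q}^{j}\partial_{j})\ln\sqrt{\det g}$ and $2f_{j}+\partial_{j}\ln\sqrt{\det g}=g_{ij}(2a^{i}-\partial_{k}g^{ik})$, and obtain
\begin{equation}
\lim_{\eps\to0}\,\ln\frac{P_{\eps}}{\bar{P}_{\eps}}\,=\,\int_{0}^{T}g_{ij}\left(2\,a^{i}-\partial_{k}g^{ik}\right)\dot{q}^{j}\,dt\,+\,\big[\ln\omega\big]_{0}^{T}\,,\qquad \omega\,=\,|\det A|\,\int_{K}\frac{\varphi(y)}{\varphi(0)}\,dy\quad.
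\label{entropy}\end{equation}

The integral does not depend on the tube. For an isothermal medium with $D^{ij}=g^{ij}/2$ and $a^{i}=\beta D^{ik}F_{k}+\partial_{k}D^{ik}$ it equals $\beta\int F\cdot dq$. This is the entropy given to the medium as heat, in units of $k_{\rm B}$ \cite{Seifert}. The last term only compares the effective volumes $\omega$ of the two end cross-sections. It vanishes for a closed path if $b$ and $\Psi$ do not depend on time.

Kappler and Adhikari \cite{Kappler} found by perturbation theory that this limit is finite for Euclidean tubes, and identified it with the entropy production in one dimension. Eq. (\ref{entropy}) proves the identification in every dimension, for every shape and for all paths of finite energy.

\section{Conclusion}
We have derived the Onsager-Machlup Lagrangian from two bounds on the Fokker-Planck equation, with no discretization rule or operator ordering to be chosen.

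Our first result is the probability of a thin tube around an arbitrary continuous path. It separates into the action $S_{0}$, which is the same for all tubes, a static eigenvalue, which does not involve the drift, and end-point factors.

Our second result is that, for calibrated tubes, maximizing over all continuous paths commutes with shrinking the tube, down to the constant factor. This justifies the name of the most probable path for a general drift and a general non-degenerate local variance.

Together, the results show which parts of the theory belong to the environment. The friction terms, the local variance calculated from them and the entropy production do. The scalar potential depends on the tube.

We have assumed smooth coefficients and non-degenerate noise, and we have not obtained a rate of convergence in Result II. For degenerate noise the probability of a tube around a fixed smooth path is known \cite{Huang}. Whether Result II extends to that case, which includes Newton's equation with a random force, is left open.

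\end{document}
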